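\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

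\title{Adjunction holds for Witt Cohen--Macaulay singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Cartier divisor on a Witt Cohen--Macaulay variety in positive characteristic is Witt Cohen--Macaulay, which answers a question of Baudin, Bernasconi and Posva. We deduce this from an Auslander--Buchsbaum inequality for the local cohomology of Witt vectors. As applications, we show that the Witt Cohen--Macaulay condition is open and closed in proper one-parameter families of $F$-pure varieties, and that it implies the weak Lefschetz theorem for the part of rigid cohomology of slope less than one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Cartier divisor on a Cohen--Macaulay (CM) scheme is again CM. This elementary form of adjunction carries depth from the total space of a degeneration to its special fibre. In characteristic $0$, together with the fact that klt singularities are CM, it shows that stable limits of smooth varieties are CM. More generally, Koll\'ar and Kov\'acs proved that the CM condition is open and closed in proper families with log canonical fibres in characteristic $0$, and with $F$-pure fibres in characteristic $p>0$ \cite{KK10, KK20}.

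Without $F$-purity the situation in characteristic $p$ is worse: quotient singularities need not be CM \cite{Fog81}, and stable limits need not even be $S_2$ \cite{Kol23}. Baudin \cite{Bau25} therefore introduced a weaker notion of depth, which was developed by Baudin, Bernasconi and Posva \cite{BBP26}. A scheme $X$ is \emph{Witt--$S_i$} if a single power of $p$ annihilates all the groups
\[
H^j_x(W_n\cO_{X,x}), \qquad x\in X,\quad n\geq 1,\quad j<\min\{i,\dim\cO_{X,x}\},
\]
and it is \emph{Witt--CM} if it is Witt--$S_i$ for every $i$. For instance, $\bZ/p\bZ$-quotient singularities and klt 3-fold singularities are Witt--CM.

In this article, we prove adjunction for these conditions. This was left open in \cite[Remark 3.25 and Lemma 3.26]{BBP26}.

\begin{theorem}[Theorem \ref{thm:adjunction}]\label{intro:adjunction}
Let $X$ be a scheme of finite type over a perfect field of characteristic $p>0$, and let $D\subset X$ be an effective Cartier divisor. If $X$ is Witt--$S_{i+1}$, then $D$ is Witt--$S_i$. In particular, if $X$ is Witt--CM, then so is $D$.
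\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite[Lemma 3.26]{BBP26}, adjunction is proven for the conditions $\bF_p$--$S_i$ and $\bQ_p$--$S_i$, which ignore the classes killed by a power of Frobenius. The three conditions agree for $i=2$ \cite[Lemma 3.23]{BBP26}, so the new cases are those with $i\geq 3$. There the conditions differ: a cone over a supersingular abelian surface is $\bF_p$--CM and $\bQ_p$--CM, but not Witt--CM \cite[Remark 3.5]{BBP26}.
\item The theorem extends to set-theoretic local complete intersections, such as $\bQ$-Cartier divisors (Corollary \ref{cor:ci}).
\end{enumerate}
\end{remark}

The usual proof of adjunction does not work here. If $A$ is a local ring of $X$ and $f$ is an equation of $D$, then it controls the local cohomology of $W_nA/[f]$, where $[f]$ is the Teichm\"uller lift. But the surjection $W_nA/[f]\to W_n(A/f)$ has a kernel, and the power of $p$ needed to kill it grows with $n$. Similarly, a flat $A$-algebra $B$ rarely has $W_nB$ flat over $W_nA$. Our main technical result deals with both problems.

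\begin{theorem}[cf.~Theorem \ref{thm:AB}]\label{intro:AB}
Let $X$ be a scheme of finite type over a perfect field of characteristic $p>0$. There is an integer $N$ with the following property. Let $(A,\m)$ be a local ring of $X$, and let $B$ be an $A$-algebra of projective dimension at most $c$ as an $A$-module. If $p^e$ annihilates $H^l_\m(W_nA)$ for all $n$ and all $j\leq l\leq j+c$, then
\[
p^{(c+1)e+N}\cdot H^j_\m(W_nB)=0\qquad\text{for all } n.
\]
\end{theorem}

To prove it, we resolve $W(B)$ as a module with operators $F$ and $V$. Taking syzygies reduces us to modules $M$ for which $M/VM$ is free over $A$. For these, the structure equations of Cartier theory \cite{Laz75, Zin84} give a two-term resolution of $M/V^nM$ by direct sums of Frobenius twists of the $W_rA$. The bound on the torsion is uniform because these are direct sums and not iterated extensions. The resolution costs one cohomological degree, which we recover by showing that its differential is injective on local cohomology up to a fixed power of $p$.

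\subsection{Flat morphisms and families}

As a second consequence, we extend the study of \'etale and smooth morphisms in \cite[Lemma 3.18 and Proposition 3.19]{BBP26} to flat ones. From now on, schemes are of finite type over a perfect field of characteristic $p>0$.

\begin{theorem}[Theorem \ref{thm:flat}]\label{intro:flat}
Let $g\colon Y\to X$ be a flat morphism.
\begin{enumerate}
\item If $X$ is Witt--$S_i$ and the fibres of $g$ are CM, then $Y$ is Witt--$S_i$.
\item If $Y$ is Witt--$S_i$ and $g$ is surjective, then $X$ is Witt--$S_i$.
\end{enumerate}
\end{theorem}

In \cite[Question 1.4]{BBP26}, it is asked whether all the fibres of a locally stable family over a curve are Witt--CM as soon as the general one is. This is proven there for relative cones over smooth projective families. We obtain a positive answer in every dimension when the fibres are $F$-pure.

\begin{theorem}[Theorem \ref{thm:families}]\label{intro:families}
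Let $f\colon X\to C$ be a flat morphism to a smooth connected curve, with $X$ of pure dimension.
\begin{enumerate}
\item If the generic fibre is Witt--CM, then every $F$-pure closed fibre is Witt--CM.
\item Suppose that all closed fibres are $F$-pure. If the general closed fibre is Witt--CM, or if $f$ is proper and one closed fibre is Witt--CM, then $X$ and all the fibres are Witt--CM.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The $F$-purity assumption cannot be dropped from (b), as the Witt--CM condition is not open in locally stable families \cite[Proposition 6.2]{BBP26}.
\item We do not settle \cite[Question 1.4]{BBP26} for fibres that are not $F$-pure. By Theorem \ref{intro:adjunction}, it would suffice to show that the total space is Witt--CM.
\end{enumerate}
\end{remark}

Our last result is a global form of adjunction. For CM schemes, it is due to Berthelot, Bloch and Esnault \cite{BBE07}.

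\begin{theorem}[cf.~Theorem \ref{thm:lefschetz}]\label{intro:lefschetz}
Let $X$ be a projective Witt--CM scheme of pure dimension $d$, and let $D$ be any ample effective Cartier divisor. Then the restriction map
\[
H^j_{\mathrm{rig}}(X)^{<1}\longrightarrow H^j_{\mathrm{rig}}(D)^{<1}
\]
between the parts of slope less than one is bijective for $j<d-1$ and injective for $j=d-1$.
\end{theorem}

\subsection{Organisation of the article}
In Section \ref{s:prelim}, we fix notation and bound the $V$-torsion in local cohomology, uniformly over the points of a scheme. In Section \ref{s:AB}, we construct the resolutions and prove Theorem \ref{intro:AB}. We deduce Theorems \ref{intro:adjunction} and \ref{intro:flat} in Section \ref{s:adjunction}. Families are treated in Section \ref{s:families}, and the Lefschetz theorem in Section \ref{s:lefschetz}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}

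\begin{enumerate}
\item We fix a perfect field $k$ of characteristic $p>0$. All schemes are of finite type over $k$, except for spectra of local rings and generic fibres. A local ring of $X$ is the local ring at any point, closed or not.
\item For an $\bF_p$-algebra $A$, we use the Frobenius $F\colon W_nA\to W_nA$, the Verschiebung $V\colon W_nA\to W_{n+1}A$ and the restriction $R\colon W_{n+1}A\to W_nA$ (see \cite[Section 0.1]{Ill79}). They commute with each other, and
\[
RVF=p,\qquad aV(b)=V(F(a)b),\qquad [f]\cdot(a_0,a_1,\dots)=(fa_0,f^pa_1,\dots).
\]
In particular, $[f]$ is a non-zero-divisor if $f$ is.
\item We write $F^s_*$ for restriction of scalars along $F^s$. We have exact sequences of $W(A)$-modules
\begin{equation}\label{eq:witt}
0\longrightarrow F^s_*W_rA\xrightarrow{\ V^s\ }W_{r+s}A\xrightarrow{\ R^r\ }W_sA\longrightarrow 0.
\end{equation}
\item Let $(A,\m)$ be a Noetherian local $\bF_p$-algebra and let $M$ be a $W_nA$-module. Then $H^j_\m(M)$ is the cohomology of the extended \v{C}ech complex on Teichm\"uller lifts of generators of $\m$. It commutes with direct sums and with $F_*$. Hence $F$, $V$ and $R$ act on the groups $H^j_\m(W_nA)$.
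\item A family of abelian groups is \emph{bounded} if one power of $p$ annihilates all its members. If $t$ acts on $M$, then $M[t]$ denotes its kernel.
\end{enumerate}

\subsection{Witt versions of Serre's conditions}

\begin{definition}[{\cite[Definition 3.1]{BBP26}}]
A scheme $X$ is \emph{Witt--$S_i$} if the groups $H^j_x(W_n\cO_{X,x})$, for $x\in X$, $n\geq1$ and $j<\min\{i,\dim\cO_{X,x}\}$, form a bounded family. It is \emph{Witt--CM} if this holds for all $i$.
\end{definition}

We also say that $X$ has \emph{exponent at most $e$ at $x$} if $p^e$ annihilates $H^j_x(W_n\cO_{X,x})$ for all $n$ and all $j<\dim\cO_{X,x}$. The following facts are standard (cf.~\cite[Section 3]{BBP26}).

\begin{lemma}\label{lem:basic}
A scheme $X$ is Witt--$S_i$ if and only if $X_{\mathrm{red}}$ is. Moreover, the Witt--$S_i$ condition is local for the \'etale topology.
\end{lemma}

\begin{proof}
If $J$ is the nilradical, then $W_n(J)$ is killed by $F^a$, hence by $p^a$, for some $a$ independent of $n$. This gives the first statement. If $A\to B$ is a local homomorphism induced by an \'etale morphism, then $W_nA\to W_nB$ is faithfully flat \cite[0.1.5.8]{Ill79}. By flat base change, the local cohomology groups of $W_nA$ and of $W_nB$ are killed by the same powers of $p$. We conclude by quasi-compactness.
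\end{proof}

We use local duality in the following form. Suppose that $X=\Spec A_0$, where $A_0$ is a quotient of $k[x_1,\dots,x_m]$. Put $S=W(k)[x_1,\dots,x_m]$ and let $x_i$ act on $W_nA_0$ by $[x_i]$. By \eqref{eq:witt}, $W_nA_0$ is a finite $S$-module. Set
\[
K^q_n=\Ext^q_S(W_nA_0,S).
\]
These are finite $S$-modules, and they vanish for $q>m+1$. Let $(A,\m)$ be the local ring at $x\in X$, let $\mathfrak{P}\subset S$ be the corresponding prime, and let $h=\dim S_{\mathfrak{P}}$. Since $S_{\mathfrak{P}}$ is regular,
\begin{equation}\label{eq:duality}
H^j_\m(W_nA)\ \text{ is naturally the Matlis dual of }\ (K_n^{h-j})_{\mathfrak{P}}.
\end{equation}

\begin{lemma}\label{lem:generise}
Let $X$ be of pure dimension, and let $(A,\m)$ be its local ring at $x$.
\begin{enumerate}
\item If $X$ has exponent at most $e$ at $x$, then the same holds at every point of $\Spec A$.
\item Let $t\in\m$ be such that $[t]$ is surjective on $H^j_\m(W_nA)$ for all $j$ and $n$. If $X$ has exponent at most $e$ at every point of $\Spec A[1/t]$, then the same holds at $x$.
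\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is affine, of dimension $d$. Then $h-\dim A=m+1-d$ does not depend on the point. By \eqref{eq:duality}, $X$ has exponent at most $e$ at a point if and only if the modules $p^eK^q_n$, for $q>m+1-d$ and $n\geq 1$, vanish there. This proves (a). In (b), the support of the finite $W_nA$-module $(p^eK^q_n)_{\mathfrak{P}}$ is contained in $\{t=0\}$, while $[t]$ acts injectively on it. Hence this module is zero.
\end{proof}

\subsection{A uniform bound on $V$-torsion}

The next two lemmas are local and uniform versions of the stabilisation of Serre's Bockstein operators \cite{Ser58} and of the boundedness of torsion in the Witt vector cohomology of proper schemes (cf.~\cite[Proposition 2.10]{BBE07}). For a local ring $(A,\m)$ of $X$, put
\[
Z^j_n=\im\bigl(R^{n-1}\colon H^j_\m(W_nA)\to H^j_\m(A)\bigr).
\]
These form a decreasing sequence of $F$-stable $A$-submodules.

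\begin{lemma}\label{lem:stabilise}
There is an integer $N=N(X)\geq1$ such that $Z^j_n=Z^j_N$ for every local ring of $X$, every $j$ and every $n\geq N$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. For each $q$, the kernels of the maps $K^q_1\to K^q_n$ form an increasing sequence of submodules of a finite $S$-module. Only finitely many $q$ occur, so all these sequences are constant for $n\geq N$, for some $N$. By \eqref{eq:duality}, $Z^j_n$ is the annihilator of the localisation at $\mathfrak{P}$ of $\ker(K^{h-j}_1\to K^{h-j}_n)$.
\end{proof}

From now on, $N$ denotes this integer. For $r\geq 1$, we define
\[
T^j_r=\ker\bigl(V^NF^N\colon H^j_\m(W_rA)\to H^j_\m(W_{r+N}A)\bigr).
\]
We work with $T^j_r$ because the kernel of a power of $V$ need not be a $W(A)$-submodule.

\begin{lemma}\label{lem:T}
For every local ring $(A,\m)$ of $X$ and all $j$ and $r$, the following hold.
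\begin{enumerate}
\item On $H^j_\m(W_rA)$, we have $\ker V^a\subset\ker V^N\subset T^j_r$ for all $a\geq0$.
\item $T^j_r$ is a $W(A)$-submodule killed by $p^N$, and the system $(T^j_r)_r$ is stable under $F$, $V$ and $R$.
\item If $\xi\in H^j_\m(W_rA)$ and $V\xi\in T^j_{r+1}$, then $\xi\in T^j_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta_s\colon H^{j-1}_\m(A)\to H^j_\m(W_sA)$ be the connecting map of
\[
0\longrightarrow F_*W_sA\xrightarrow{\ V\ }W_{s+1}A\longrightarrow A\longrightarrow 0.
\]
Its image is $\ker V$, its kernel is $Z^{j-1}_{s+1}$, and $R\delta_{s+1}=\delta_s$. Suppose that $\xi\in H^j_\m(W_rA)$ satisfies $V^{a+1}\xi=0$ with $a\geq N$. Then $V^a\xi=\delta_{r+a}(z)$ for some $z$. As $R^rV^a=0$ on $W_rA$, we obtain $\delta_a(z)=0$. Therefore $z\in Z^{j-1}_{a+1}=Z^{j-1}_{r+a+1}$, and so $V^a\xi=0$. This proves the first inclusion. The second holds because $F$ and $V$ commute.

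(b) The map $V^NF^N$ is $W(A)$-linear, it commutes with $F$, $V$ and $R$, and $R^NV^NF^N=p^N$.

(c) We have $V^{N+1}(F^N\xi)=0$, so $V^NF^N\xi=0$ by (a).
\end{proof}

\section{An Auslander--Buchsbaum inequality for Witt vectors}\label{s:AB}

In this section, we prove Theorem \ref{intro:AB}. Since we need to take syzygies, we enlarge the class of Witt rings to a class of modules. They are the modules of Cartier theory \cite{Laz75, Zin84}, without a completeness assumption.

\subsection{Dieudonn\'e modules}

Let $A$ be an $\bF_p$-algebra.

\begin{definition}
A \emph{Dieudonn\'e module} over $A$ is a $W(A)$-module $M$ with additive endomorphisms $F$ and $V$ such that $V$ is injective, $FV=p$, and
\[
F(ay)=F(a)F(y),\qquad aV(y)=V(F(a)y),\qquad V(aF(y))=V(a)y
\]
for all $a\in W(A)$ and $y\in M$. We set $M_n=M/V^nM$.
\end{definition}

The last identity shows that $M_n$ is a $W_nA$-module. In particular, $M_1$ is an $A$-module. The kernel of a morphism of Dieudonn\'e modules is a Dieudonn\'e module. Since $V$ is injective, the snake lemma shows that $M\mapsto M_n$ preserves short exact sequences of Dieudonn\'e modules.

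\begin{example}\label{ex:witt}
If $B$ is an $A$-algebra, then $M=W(B)$ is a Dieudonn\'e module with $M_n=W_nB$. If $B'\subset B$ is a subalgebra, then $M=W(B)/W(B')$ is a Dieudonn\'e module with $M_n=W_nB/W_nB'$.
\end{example}

\begin{example}\label{ex:free}
We describe the free module on one generator. Let $E=\bigoplus_{m\in\bZ}W(A)\langle m\rangle$, where $a\langle m\rangle$ stands for the operator $aF^m$ if $m\geq0$ and for $V^{-m}a$ if $m\leq0$. For $m\geq 0$, we set
\begin{align*}
b\cdot a\langle m\rangle&=ba\langle m\rangle, & b\cdot a\langle -m\rangle&=F^m(b)a\langle -m\rangle,\\
F(a\langle m\rangle)&=F(a)\langle m+1\rangle, & F(a\langle -m-1\rangle)&=pa\langle -m\rangle,\\
V(a\langle m+1\rangle)&=V(a)\langle m\rangle, & V(a\langle -m\rangle)&=a\langle -m-1\rangle.
\end{align*}
The axioms follow on each summand from the corresponding identities in $W(A)$. For any Dieudonn\'e module $M$ and any $y\in M$, the rules $a\langle m\rangle\mapsto aF^m(y)$ and $a\langle -m\rangle\mapsto V^m(ay)$ define a morphism $E\to M$ which sends $1\langle0\rangle$ to $y$. Finally, the formulas for $V$ give
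\begin{equation}\label{eq:free}
E_n\cong\bigoplus_{m\geq0}W_nA\ \oplus\ \bigoplus_{l=1}^{n-1}F^l_*W_{n-l}A.
\end{equation}
In particular, $E_1$ is a free $A$-module.
\end{example}

\subsection{A two-term resolution}

Let $M$ be a Dieudonn\'e module such that $M_1$ is a free $A$-module, possibly of infinite rank. Choose a free $W(A)$-module $L$ with basis $(b_s)_{s\in\Sigma}$ and a $W(A)$-linear map $\lambda\colon L\to M$ which sends $(b_s)$ to a lift of a basis of $M_1$. We let $V$ act on $L$ coordinatewise, and we write $L_r=L/V^rL=\bigoplus_sW_r(A)b_s$. An element of $L$ or $L_r$ is \emph{Teichm\"uller} if all its coordinates are Teichm\"uller lifts.

Fix $n\geq1$. The map $V^l\colon M_1\to V^lM/V^{l+1}M$ is bijective. Hence every element of $M_n$ has a unique expression
\begin{equation}\label{eq:expansion}
\sum_{l=0}^{n-1}V^l\lambda(y_l)\qquad\text{with } y_l\in L\text{ Teichm\"uller.}
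\end{equation}
In particular, there are $c_{m,s}\in L$ such that $F\lambda(b_s)\equiv\sum_{m<n}V^m\lambda(c_{m,s})$ modulo $V^nM$. These are Cartier's structure equations. Define $F^m$-semilinear maps
\[
\theta_m\colon L\to L,\qquad\theta_m\Bigl(\sum_sa_sb_s\Bigr)=\sum_sF^m(a_s)\,c_{m,s}.
\]
They preserve $V^rL$, so they act on each $L_r$. For $x=\sum_s a_sb_s$, we have
\begin{equation}\label{eq:structure}
\lambda(Vx)=\sum_sV\bigl(a_sF\lambda(b_s)\bigr)\equiv\sum_{m<n}V^{m+1}\lambda(\theta_mx)\pmod{V^nM}.
\end{equation}

\begin{proposition}\label{prop:resolution}
There is an exact sequence of $W_nA$-modules
\[
0\longrightarrow\bigoplus_{l=1}^{n-1}F^l_*L_{n-l}\xrightarrow{\ \partial\ }\bigoplus_{l=0}^{n-1}F^l_*L_{n-l}\xrightarrow{\ \varepsilon\ }M_n\longrightarrow0,
\]
where, with the convention $x_n=0$,
\[
\varepsilon(y)=\sum_{l=0}^{n-1}V^l\lambda(y_l),\qquad(\partial x)_l=Vx_{l+1}-\sum_{m=1}^{l}R^{l-m}\theta_{l-m}(x_m).
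\]
\end{proposition}

\begin{proof}
The map $\varepsilon$ is well defined because $\lambda(V^rL)\subset V^rM$, and the Frobenius twists make both maps linear. Applying $V^{l-1}$ to \eqref{eq:structure} shows that $\varepsilon\partial$ vanishes on the $l$-th summand. If $x\neq0$ and $l$ is minimal with $x_l\neq0$, then $(\partial x)_{l-1}=Vx_l\neq0$. So $\partial$ is injective. By \eqref{eq:expansion}, $\varepsilon$ is surjective.

Let $y$ be an element of the middle term. Write $y_0=y_0'+Vx_1$ with $y_0'$ Teichm\"uller and $x_1\in L_{n-1}$. After subtracting $\partial(x_1,0,\dots,0)$, we may assume that $y_0$ is Teichm\"uller. We treat $y_1,\dots,y_{n-2}$ in the same way, in this order. Each step leaves the previous entries unchanged, and $y_{n-1}\in L_1$ is automatically Teichm\"uller. Thus, modulo the image of $\partial$, all entries of $y$ are Teichm\"uller. If $\varepsilon(y)=0$, they vanish by the uniqueness in \eqref{eq:expansion}.
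\end{proof}

\subsection{The inequality}

By Example \ref{ex:witt}, the following statement contains Theorem \ref{intro:AB}.

\begin{theorem}\label{thm:AB}
Let $(A,\m)$ be a local ring of $X$, and let $N=N(X)$. Let $M$ be a Dieudonn\'e module over $A$ such that $M_1$ has projective dimension at most $c$. Suppose that $p^e$ annihilates $H^l_\m(W_nA)$ for all $n$ and all $j\leq l\leq j+c$. Then $p^{(c+1)e+N}$ annihilates $H^j_\m(M_n)$ for all $n$.
\end{theorem}

\begin{proof}
We argue by induction on $c$. Suppose first that $c=0$. Since $A$ is local, $M_1$ is free \cite{Kap58}. Proposition \ref{prop:resolution} gives an exact sequence
\[
\bigoplus_{l=0}^{n-1}H^j_\m(L_{n-l})\longrightarrow H^j_\m(M_n)\longrightarrow\bigoplus_{l=1}^{n-1}H^{j+1}_\m(L_{n-l})\xrightarrow{\ \partial\ }\bigoplus_{l=0}^{n-1}H^{j+1}_\m(L_{n-l}).
\]
The first term is killed by $p^e$, so it suffices to show that $p^N$ kills $\ker\partial$.

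Let $\mathbf{T}_r=\bigoplus_{s\in\Sigma}T^{j+1}_r\subset H^{j+1}_\m(L_r)$. The map $\theta_m$ is $F^m$ followed by a matrix over $W(A)$ with finitely many non-zero entries in each column. By Lemma \ref{lem:T}(b), the system $(\mathbf{T}_r)_r$ is therefore stable under $\theta_m$ and $R$. Let $(\xi_1,\dots,\xi_{n-1})\in\ker\partial$, so that
\[
V\xi_{l+1}=\sum_{m=1}^lR^{l-m}\theta_{l-m}(\xi_m)\qquad\text{for }0\leq l\leq n-2.
\]
If $\xi_m\in\mathbf{T}_{n-m}$ for all $m\leq l$, then $V\xi_{l+1}\in\mathbf{T}_{n-l}$, and Lemma \ref{lem:T}(c) gives $\xi_{l+1}\in\mathbf{T}_{n-l-1}$. By induction, starting from $l=0$, every $\xi_l$ lies in $\mathbf{T}_{n-l}$. Hence it is killed by $p^N$.

Now let $c>0$. By Example \ref{ex:free}, there is a surjection $P\to M$ from a direct sum $P$ of copies of $E$. Let $M'$ be its kernel. The sequences $0\to M'_n\to P_n\to M_n\to0$ are exact and $P_1$ is free, so $M'_1$ has projective dimension at most $c-1$. Consider the exact sequence
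\[
H^j_\m(P_n)\longrightarrow H^j_\m(M_n)\longrightarrow H^{j+1}_\m(M'_n).
\]
The first term is killed by $p^e$ by \eqref{eq:free}, and the last by $p^{ce+N}$ by the induction hypothesis.
\end{proof}

\section{Adjunction and flat morphisms}\label{s:adjunction}

In this section, we draw the geometric consequences of Theorem \ref{thm:AB}.

\subsection{Adjunction}

\begin{theorem}\label{thm:adjunction}
Let $D\subset X$ be an effective Cartier divisor. If $X$ is Witt--$S_{i+1}$, then $D$ is Witt--$S_i$.
\end{theorem}

\begin{proof}
Let $p^e$ annihilate the groups in the definition of the Witt--$S_{i+1}$ condition for $X$. Take $x\in D$, and put $A=\cO_{X,x}$ and $B=\cO_{D,x}$. Then $B$ has projective dimension one over $A$, and $\dim B=\dim A-1$. If $j<\min\{i,\dim B\}$, then $j+1<\min\{i+1,\dim A\}$. By Theorem \ref{thm:AB}, $p^{2e+N}$ annihilates $H^j_x(W_nB)$. This exponent depends on neither $x$ nor $n$.
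\end{proof}

\begin{corollary}\label{cor:ci}
Let $X$ be of pure dimension $d$. Let $Z\subset X$ be a closed subscheme of pure dimension $d-c$ whose support is locally defined by $c$ equations. If $X$ is Witt--$S_{i+c}$, then $Z$ is Witt--$S_i$.
\end{corollary}

\begin{proof}
We may assume that the support of $Z$ is defined by $f_1,\dots,f_c$. Let $X_r$ be the reduced zero locus of $f_1,\dots,f_r$. Shrinking $X$ around $Z$, we may assume that every irreducible component of every $X_r$ meets $Z$. By Krull's theorem, a component of $X_r$ then has dimension at least $d-r$ and at most $\dim Z+(c-r)=d-r$. Hence $f_{r+1}$ is a non-zero-divisor on $X_r$. We conclude by applying Theorem \ref{thm:adjunction} and Lemma \ref{lem:basic} alternately.
\end{proof}

\subsection{Flat morphisms}

\begin{lemma}\label{lem:quasifinite}
Let $g\colon Y\to X$ be quasi-finite, flat and surjective. Then $X$ is Witt--$S_i$ if and only if $Y$ is.
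\end{lemma}

\begin{proof}
\'Etale locally on the source and the target, $g$ is finite and surjective \cite[18.12.1]{EGA}. By Lemma \ref{lem:basic}, we may assume that it is. Let $(A,\m)$ be a local ring of $X$ and let $\Spec B=Y\times_X\Spec A$. Then $B$ and $B/A$ are free $A$-modules. The group $H^j_\m(W_nB)$ is the direct sum of the groups $H^j_y(W_n\cO_{Y,y})$ over the closed points $y$ of $\Spec B$, and $\dim\cO_{Y,y}=\dim A$. Thus, if $X$ is Witt--$S_i$, then so is $Y$ by Theorem \ref{thm:AB}.

Conversely, suppose that $Y$ is Witt--$S_i$, and let $p^e$ annihilate the relevant groups. Consider
\[
H^{j-1}_\m(W_nB/W_nA)\longrightarrow H^j_\m(W_nA)\longrightarrow H^j_\m(W_nB).
\]
Applying Theorem \ref{thm:AB} to $W(B)/W(A)$, we see by induction on $j$ that $p^{(j+1)(e+N)}$ kills the middle term for $j<\min\{i,\dim A\}$.
\end{proof}

\begin{lemma}\label{lem:affine}
\begin{enumerate}
\item If $X$ is Witt--$S_i$, then so is $\bA^r_X$.
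\item If an open subset $U\subset\bA^r_X$ is Witt--$S_i$, then so is its image in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,\m)$ be the local ring at $x\in X$.

(a) We may assume that $r=1$. Put $s=\min\{i,\dim A\}$, and let $y\in\bA^1_X$ lie over $x$. If $y$ is the generic point of its fibre, then $\dim\cO_y=\dim A$, and $H^j_y(W_n\cO_y)$ is a localisation of $H^j_\m(W_n(A[u]))$. Theorem \ref{thm:AB} bounds the latter for $j<s$, uniformly in $x$.

Otherwise $y$ is defined by $(\m,h)$ for a monic polynomial $h\in A[u]$, and $\dim\cO_y=\dim A+1$. The Dieudonn\'e module $M=W(A[u,1/h])/W(A[u])$ has $M_1$ free, with basis $u^a/h^b$ for $0\leq a<\deg h$ and $b\geq1$. Taking local cohomology first along $[h]$ and then along $\m$, we obtain $H^j_y(W_n\cO_y)\cong H^{j-1}_\m(M_n)$. Theorem \ref{thm:AB} bounds this for $j\leq s$, uniformly in $y$.

(b) Suppose that $x$ is in the image of $U$. Then $U$ contains the generic point $y$ of the fibre over $x$. Since $\dim\cO_y=\dim A$, it suffices to show that $H^j_\m(W_nA)\to H^j_y(W_n\cO_y)$ is injective. A class $\xi$ in the kernel already vanishes over $A[u_1,\dots,u_r,1/h]$, for some polynomial $h$ which is non-zero modulo $\m$. There is an essentially \'etale local extension $A\to A'$ and a point $a\in(A')^r$ such that $h(a)$ is a unit. Hence $\xi$ vanishes over $A'$, and $\xi=0$ because $W_nA\to W_nA'$ is faithfully flat.
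\end{proof}

\begin{theorem}\label{thm:flat}
Let $g\colon Y\to X$ be a flat morphism.
\begin{enumerate}
\item If $X$ is Witt--$S_i$ and the fibres of $g$ are CM, then $Y$ is Witt--$S_i$.
\item If $Y$ is Witt--$S_i$ and $g$ is surjective, then $X$ is Witt--$S_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y^\circ\subset Y$ be the open set where the fibres are CM. It is covered by finitely many open sets which admit a quasi-finite flat $X$-morphism to some $\bA^r_X$. Indeed, a Noether normalisation of an equidimensional CM affine open subset of a fibre is flat. Any lift of it is quasi-finite and flat in a neighbourhood, by the fibrewise criterion for flatness.

In (a), we have $Y^\circ=Y$. In (b), $Y^\circ$ surjects onto $X$, as it contains the generic points of the fibres. Both statements now follow from Lemmas \ref{lem:quasifinite} and \ref{lem:affine}.
\end{proof}

\section{Families with $F$-pure fibres}\label{s:families}

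In this section, we prove Theorem \ref{intro:families}. The main new step is a converse to adjunction along $F$-pure divisors. We use $F$-purity only through the following theorem of Ma.

\begin{theorem}[\cite{Ma14}]\label{thm:Ma}
Let $(B,\mathfrak{n})$ be an $F$-pure Noetherian local ring. For every $j$ and every $F$-stable $B$-submodule $G\subset H^j_{\mathfrak{n}}(B)$, the Frobenius acts injectively on $H^j_{\mathfrak{n}}(B)/G$.
\end{theorem}

\subsection{Inversion of adjunction}

Let $(A,\m)$ be a local ring of $X$, and let $t\in\m$ be a non-zero-divisor such that $A/t$ is $F$-pure. We fix $j$ and abbreviate
\[
H_n=H^j_\m(W_nA),\qquad T_n=T^j_n,\qquad Z_n=Z^j_n,\qquad Z=Z_N.
\]
The first two parts of the next lemma follow the argument of Ma and Quy \cite{MQ18}.

\begin{lemma}\label{lem:divisible}
Let $G\subset H_1$ be an $F$-stable $A$-submodule.
\begin{enumerate}
\item We have $tG=G$.
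\item The map $t^{p-1}F$ is injective on $(H_1/G)[t]$, and $F$ is injective on $H_1/G$.
\item For every $n$, multiplication by $[t]$ is surjective on $H_n$ and on $VH_{n-1}=\ker(H_n\to H_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connecting map $H^{j-1}_\m(A/t)\to H_1[t]$ is surjective, and it transforms $F$ into $t^{p-1}F$. Since $G$ is Artinian, $G'=t^aG$ satisfies $tG'=G'$ for some $a$. Moreover, $G'$ is $F$-stable. It follows that $(H_1/G')[t]=H_1[t]/G'[t]$ is a quotient of $H^{j-1}_\m(A/t)$ by an $F$-stable submodule. By Theorem \ref{thm:Ma}, $t^{p-1}F$ is injective on it.

On the other hand, $(t^{p-1}F)^b=t^{p^b-1}F^b$ vanishes on $G/G'$ when $p^b>a$. Hence $(G/G')[t]=0$. Every element of $H_1$ is killed by a power of $t$, so $G=G'$. This proves (a) and the first half of (b). The kernel of $F$ on $H_1/G$ is a submodule which meets $(H_1/G)[t]$ trivially, so it is zero.

For (c), we use induction on $n$ and the exact sequence $0\to VH_{n-1}\to H_n\to Z_n\to0$. We have $[t]V(\xi)=V([t]^p\xi)$, and $tZ_n=Z_n$ by (a).
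\end{proof}

\begin{lemma}\label{lem:liftT}
The restriction $T_n\to T_1$ is surjective for every $n$. In particular, $T_1\subset Z$.
\end{lemma}

\begin{proof}
Let $B_n\subset T_n$ be the kernel of $V^N$ on $H_n$. By \eqref{eq:witt}, it is the image of the connecting map $H^{j-1}_\m(W_NA)\to H_n$. Hence $B_n\to B_1$ is surjective. Since $T_n$ is a $W(A)$-module, its image in $H_1$ contains the $A$-submodule $A\cdot B_1$, which is $F$-stable. If $z\in T_1$, then $F^Nz\in B_1$, so $z\in A\cdot B_1$ by Lemma \ref{lem:divisible}(b).
\end{proof}

\begin{proposition}\label{prop:inversion}
If the family $\bigl(H^{j-1}_\m(W_n(A/t))\bigr)_n$ is bounded, then $p^N$ annihilates $H^j_\m(W_nA)$ for all $n$.
\end{proposition}

\begin{proof}
We claim that $Z=T_1$. Granting this, Lemma \ref{lem:liftT} gives $H_n=T_n+VH_{n-1}$ for $n>N$. By induction, $H_n=T_n+V^{n-N}H_N$. The groups $T_n$ and $H_1,\dots,H_N$ are killed by $p^N$, so the proposition follows.

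Suppose that $Z\neq T_1$. Then there is $z\in Z\setminus T_1$ with $tz\in T_1$. As $tT_1=T_1$, we can arrange that $tz=0$. Choose $e\geq1$ such that $p^e$ kills $H^{j-1}_\m(W_n(A/t))$ for all $n$. From now on, put $n=e+1$ and $q=p^e$. Lift $z$ to $\xi\in H_n$. Then $[t]\xi\in VH_{n-1}$, so by Lemma \ref{lem:divisible}(c) we can choose the lift with $[t]\xi=0$. Thus $\xi=\delta(\zeta)$, where
\[
\delta\colon H^{j-1}_\m(W_nA/[t])\longrightarrow H_n
\]
is the connecting map. It satisfies $\delta\circ F^e=[t]^{q-1}F^e\circ\delta$.

The endomorphism $F^e$ of $W_nA/[t]$ factors through $W_n(A/t)$, because
\[
F^e(ta_0,\dots,ta_e)=(t^qa_0^q,\dots,t^qa_e^q)\in[t]W_nA.
\]
Therefore $p^eF^e\zeta=0$, and so $p^e[t]^{q-1}F^e\xi=0$. On $W_{e+1}A$ we have $p^e=V^eF^eR^e$. Hence
\[
V^e(w)=0,\qquad\text{where }w=F^e\bigl((t^{p-1}F)^ez\bigr)\in H_1.
\]
By Lemma \ref{lem:T}(a), we get $w\in T_1$. This contradicts Lemma \ref{lem:divisible}(b) for $G=T_1$.
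\end{proof}

\subsection{Specialisation and generisation}

\begin{theorem}\label{thm:families}
Let $f\colon X\to C$ be a flat morphism to a smooth connected curve, with $X$ of pure dimension.
\begin{enumerate}
\item If the generic fibre is Witt--CM, then every $F$-pure closed fibre is Witt--CM.
\item Suppose that all closed fibres are $F$-pure. If the general closed fibre is Witt--CM, or if $f$ is proper and one closed fibre is Witt--CM, then $X$ and all the fibres are Witt--CM.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $e$ such that $X$ has exponent at most $e$ at every point of the generic fibre. Let $X_c$ be an $F$-pure closed fibre, let $x\in X_c$, and let $t$ be a uniformiser at $c$. Put $A=\cO_{X,x}$. Then $t$ is a non-zero-divisor on $A$, and the points of $\Spec A[1/t]$ lie in the generic fibre. By Lemmas \ref{lem:divisible}(c) and \ref{lem:generise}(b), $X$ has exponent at most $e$ at $x$. By Theorem \ref{thm:AB}, $X_c$ has exponent at most $2e+N$ at $x$.

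(b) Under either assumption, every point $y$ of the generic fibre specialises to a point $x$ of a Witt--CM closed fibre. Indeed, the image of $\overline{\{y\}}$ contains a dense open subset of $C$, and it equals $C$ if $f$ is proper. By Proposition \ref{prop:inversion}, $X$ has exponent at most $N$ at $x$. By Lemma \ref{lem:generise}(a), the same holds at $y$. The proof of (a) now applies to every closed fibre, with $e=N$.
\end{proof}

\section{A weak Lefschetz theorem}\label{s:lefschetz}

For the ideal of a Cartier divisor, the resolution of Proposition \ref{prop:resolution} does not depend on the local equation. In this section, we use it globally.

\begin{theorem}\label{thm:lefschetz}
Let $X$ be a projective Witt--CM scheme of pure dimension $d$. Let $D$ be an ample effective Cartier divisor, with ideal sheaf $\cI$. Then the family $\bigl(H^j(X,W_n\cI)\bigr)_n$ is bounded for every $j<d$.
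\end{theorem}

\begin{proof}
The quotients $W_n(\cI)/W_n(\cI^{p^a})$ are killed by $p^a$, so we may replace $D$ by $p^aD$. For $a\geq1$, let $\cJ_n(a)\subset W_n\cO_X$ be the invertible ideal locally generated by $[f^a]$, where $f$ is a local equation of $D$.

\medskip
\noindent\emph{Step 1. After such a replacement, the groups $H^j(X,\cJ_n(1))$ with $j<d$ are bounded.}

Let $\omega_n^\bullet$ be the dualising complex of $(X,W_n\cO_X)$ over $W_n(k)$, and put $\omega_n=\cH^{-d}(\omega_n^\bullet)$. We take duals with respect to $\Hom_{W(k)}(-,W(k)[1/p]/W(k))$. By local duality, the completion of $\cH^{-l}(\omega_n^\bullet)$ at a closed point $x$ is dual to $H^l_x(W_n\cO_X)$. So these sheaves vanish unless $0\leq l\leq d$, and a fixed power of $p$ kills those with $l<d$. By Grothendieck duality, $H^j(X,\cJ_n(1))$ is dual to $\mathbb{H}^{-j}(X,\omega_n^\bullet\otimes\cJ_n(1)^{-1})$. By the hypercohomology spectral sequence, it suffices to arrange that
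\begin{equation}\label{eq:serre}
H^l(X,\omega_n\otimes\cJ_n(1)^{-1})=0\qquad\text{for all }l>0\text{ and all }n.
\end{equation}

Dualising \eqref{eq:witt} gives exact sequences $0\to\omega_{n-1}\to\omega_n\to F^{n-1}_*\omega_1$, where $\omega_0=0$. Let $\cG_n$ be the image of the last map. It is a coherent $\cO_X$-module, whose completion at a closed point $x$ is the annihilator of
\[
\ker\bigl(V^{n-1}\colon H^d_x(\cO_X)\to H^d_x(W_n\cO_X)\bigr).
\]
By Lemma \ref{lem:T}(a), this kernel does not depend on $n$ for $n>N$. Thus $\cG_n=F_*^{n-N-1}\cG_{N+1}$ for $n>N$. By Serre vanishing, we may assume that $\cG_n(aD)$ has no higher cohomology for all $n\leq N+1$ and $a\geq1$. By the projection formula, $\cG_n(D)$ then has no higher cohomology for any $n$. Now \eqref{eq:serre} follows by induction on $n$.

\medskip
\noindent\emph{Step 2. Passing from $\cJ_n(1)$ to $W_n\cI$.}

There is an exact sequence
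\[
0\longrightarrow\bigoplus_{l=1}^{n-1}F^l_*\cJ_{n-l}(p)\xrightarrow{\ \partial\ }\bigoplus_{l=0}^{n-1}F^l_*\cJ_{n-l}(1)\xrightarrow{\ \sum V^l\ }W_n\cI\longrightarrow0,
\]
where $(\partial x)_l=Vx_{l+1}-x_l$ and $x_0=x_n=0$. Locally, this is Proposition \ref{prop:resolution} for $M=W(fA)$, with generator $[f]$ and structure equation $F[f]=[f^{p-1}][f]$. By Step 1, it remains to bound the kernel of $\partial$ on $H^{j+1}$. We adapt Lemma \ref{lem:T}, using the exact sequences
\begin{equation}\label{eq:twisted}
0\longrightarrow F_*\cJ_r(p)\xrightarrow{\ V\ }\cJ_{r+1}(1)\longrightarrow\cI\longrightarrow0.
\end{equation}
As $H^j(X,\cI)$ is finite-dimensional, there is $N'\geq1$ such that the image of $H^j(X,\cJ_r(1))$ in it is constant for $r\geq N'$. Let
\[
T_r(a)=\ker\bigl(V^{N'}F^{N'}\colon H^{j+1}(X,\cJ_r(a))\to H^{j+1}(X,\cJ_{r+N'}(a))\bigr).
\]
This group is killed by $p^{N'}$, and the inclusion $\cJ_r(p)\subset\cJ_r(1)$ maps $T_r(p)$ to $T_r(1)$.

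Let $\xi\in H^{j+1}(X,\cJ_r(p))$ be such that $V\xi\in T_{r+1}(1)$. We show that $\xi\in T_r(p)$. The class $\eta=V^{N'}F^{N'}\xi$ is killed by $V$, so it is the image of some $z\in H^j(X,\cI)$ under a connecting map of \eqref{eq:twisted}. Since $R^r\eta=0$, the class $z$ lifts to $H^j(X,\cJ_{N'+1}(1))$. By the choice of $N'$, it lifts to every length, and so $\eta=0$.

By induction on $l$, every component $\xi_l$ of an element of $\ker\partial$ therefore lies in $T_{n-l}(p)$. Hence $p^{N'}$ kills $\ker\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:lefschetz}]
The cohomology sequences of $0\to W_n\cI\to W_n\cO_X\to W_n\cO_D\to0$ consist of $W(k)$-modules of finite length, so they remain exact in the inverse limit over $n$. By Theorem \ref{thm:lefschetz}, the map
\[
H^j(X,W\cO_X)\otimes\bQ\longrightarrow H^j(D,W\cO_D)\otimes\bQ
\]
is bijective for $j<d-1$ and injective for $j=d-1$. For a proper scheme, these groups are functorially the parts of rigid cohomology of slope less than one \cite[Theorem 1.1]{BBE07}.
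\end{proof}

\begin{thebibliography}{BBP26}

\bibitem[Bau25]{Bau25}
J.~Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.

\bibitem[BBE07]{BBE07}
P.~Berthelot, S.~Bloch and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007), 363--392.

\bibitem[BBP26]{BBP26}
J.~Baudin, F.~Bernasconi and Q.~Posva, \emph{Witt Cohen--Macaulayness of log canonical threefolds}, arXiv:2612.38582.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Fog81]{Fog81}
J.~Fogarty, \emph{On the depth of local rings of invariants of cyclic groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 448--452.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

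\bibitem[Kap58]{Kap58}
I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KK20]{KK20}
J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem[Laz75]{Laz75}
M.~Lazard, \emph{Commutative formal groups}, Lecture Notes in Mathematics, vol.~443, Springer, 1975.

\bibitem[Ma14]{Ma14}
L.~Ma, \emph{Finiteness properties of local cohomology for $F$-pure local rings}, Int. Math. Res. Not. IMRN (2014), no.~20, 5489--5509.

\bibitem[MQ18]{MQ18}
L.~Ma and P.~H.~Quy, \emph{Frobenius actions on local cohomology modules and deformation}, Nagoya Math. J. \textbf{232} (2018), 55--75.

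\bibitem[Ser58]{Ser58}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Zin84]{Zin84}
T.~Zink, \emph{Cartiertheorie kommutativer formaler Gruppen}, Teubner-Texte zur Mathematik, vol.~68, Teubner, 1984.

\end{thebibliography}

\end{document}
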